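\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Phalf}[1]{P_{1/2}(#1)}
\newcommand{\Pnd}{\mathcal{P}_n^d}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\sgn}{sgn}
\def\Pr{\mathbb{P}}

\begin{document}

\title[Strong Thresholds for Pebbling]{Strong Thresholds for Pebbling on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\q$-pebbling on the grid $[n]^d$, a move in direction $i$ takes $q_i$ pebbles from a vertex and puts one on a neighbour. Bushaw and Kettle found, up to a constant factor, the number of pebbles at which a uniformly random configuration becomes solvable.

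We prove that this threshold is strong for every fixed $d$ and $\q$, and we determine the constant. For ordinary pebbling on the square grid it contains the factor $4\sqrt{21}/43$, which comes from an obstruction with less symmetry than the grid.

We also determine the critical window, again for every $d$ and $\q$. Its relative width has order $(\log n)^{-d/(d+1)}$, the number of unreachable vertices in it is asymptotically Poisson, and the probability of solvability follows a Gumbel law. The last unreachable vertices lie either on edges or on two-dimensional faces of the grid, and we determine which.
\end{abstract}

\keywords{pebbling, grids, strong threshold, critical window}

\maketitle

\section{History and Fundamentals}

Pebbling entered the literature in 1989, when Chung~\cite{Chung} used it, following an idea of Lagarias and Saks, to prove a theorem on zero-sum sequences. A \emph{configuration} $D$ on a graph $G$ puts $D(x)$ unlabelled pebbles on each vertex $x$. In the ordinary game, a move discards two pebbles from one vertex and adds one at an adjacent vertex. A vertex is \emph{reachable} if some sequence of moves, possibly empty, leaves a pebble on it, and $D$ is \emph{solvable} if every vertex is reachable.

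Chung also allowed the cost of a move to depend on its direction. Let $\Pnd$ be the grid with vertex set $[n]^d$, and fix a vector $\q$ of integers
\[
q_1\ge q_2\ge\dots\ge q_d\ge2 .
\]
In \emph{$\q$-pebbling}, a move parallel to the $i$th axis discards $q_i$ pebbles instead of two.

The random version of the game is due to Czygrinow, Eaton, Hurlbert and Kayll~\cite{CEHK}. Let $\mathcal D_{G,k}$ be the uniform distribution on configurations of $k$ pebbles, and let $\Phalf G$ be the least $k$ for which such a configuration is solvable with probability at least $1/2$. Bekmetjev, Brightwell, Czygrinow and Hurlbert~\cite{BBCH} proved that $P_{1/2}$ is a \emph{weak threshold} along any sequence of graphs: the probability tends to $0$ or $1$ when $k/P_{1/2}$ tends to $0$ or $\infty$. The threshold is \emph{strong} if the same conclusions hold for $k\le(1-\delta)P_{1/2}$ and $k\ge(1+\delta)P_{1/2}$, for every fixed $\delta>0$.

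\section{Results}

Throughout, $d$ and $\q$ are fixed, $n\to\infty$, and logarithms are natural. Put
\[
a_i=\log q_i,\qquad A=\prod_{i=1}^da_i,\qquad
R=\left(\frac{(d+1)!\,A\log n}{2}\right)^{\frac1{d+1}},\qquad
\theta=\frac{R^d}{d!\,A}.
\]

Bounds for paths were given in \cite{BBCH,CEHK,CH08,WSJG}, and for grids by Czygrinow and Hurlbert~\cite{CH06}. Moews~\cite[\S6]{Moews} found the asymptotic value $e\,n\,2^{\sqrt{\log_2n}}/\sqrt{\log_2n}$ of the threshold for ordinary pebbling on the path. For $d\ge2$ the best previous result is the theorem of Bushaw and Kettle~\cite{BK}, which in our notation reads
\[
\Phalf\Pnd=\Theta\big(n^de^R/\theta\big).
\]
This leaves open both the constant and whether the threshold is strong. Our first theorem answers both questions.

\begin{thm}\label{main}
Let $\eps=R^{-1}\log^2R+R^{-d/2}$. For $\q$-pebbling on $\Pnd$ the threshold is strong, and
\[
\Phalf\Pnd=\big(1+O(\eps)\big)\,\xi\,\frac{n^de^{R+1}}{\theta},
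\]
where
\[
\xi=\begin{cases}
1&\text{if }d=1,\\[4pt]
\dfrac{4\sqrt{(q_1^2-1)(3q_1^2-5)}}{16q_1^2-21}&\text{if }d=2\text{ and }q_2=2,\\[12pt]
\dfrac{q_2^2}{2(q_2^2+1)}&\text{if }d=2\text{ and }q_2\ge3,\\[12pt]
\dfrac{\max\{2,\sqrt{q_2}\}}{4\sqrt{q_2q_3\cdots q_d}}&\text{if }d\ge3.
\end{cases}
\]
\end{thm}

For ordinary pebbling, $\xi=4\sqrt{21}/43$ when $d=2$, and $\xi=2^{-(d+1)/2}$ when $d\ge3$. For paths the theorem gives
\[
\Phalf{\mathcal P_n}=n\exp\Big(\sqrt{\log q\log n}-\tfrac12\log\log n+1+\tfrac12\log\log q+o(1)\Big).
\]
This agrees with Moews when $q=2$. The term $1+\frac12\log\log q$ is missing from the formula for paths in the arXiv version of \cite{BK}.

Our second theorem describes the transition itself. Set $t^*=2$ if $d=2$, or if $d=3$ and $q_2\ge4$, or if $d\ge4$ and $q_2\ge5$. Set $t^*=1$ in all other cases. A set $I$ of $t^*$ directions is \emph{critical} if it maximizes $\prod_{i\in I}q_i$ among such sets. A \emph{critical face} is obtained from a critical set $I$ by fixing each coordinate outside $I$ at $1$ or $n$. When $d\le2$ the only critical face is the whole grid.

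\begin{thm}\label{window}
Fix $\kappa\in\mathbb R$, and let
\[
k=\left(1+\frac{\kappa+o(1)}{2^{t^*}\theta}\right)\Phalf\Pnd .
\]
In $\mathcal D_{\Pnd,k}$, the number of unreachable vertices converges in distribution to a Poisson variable of mean $e^{-\kappa}\log2$, and with high probability they all lie on critical faces. In particular, the probability of solvability tends to $2^{-e^{-\kappa}}$.
\end{thm}

The window is narrower than the error term in Theorem~\ref{main}. We do not obtain a closed formula for its centre to within its width.

We take two ideas from \cite{BK}: a sufficient condition for reachability in terms of weights, and the classification of vertices by the number of directions in which they are far from the boundary. As in \cite{Moews}, we work with independent geometric piles. The necessary and the sufficient weight conditions of \cite{BK} differ by a constant factor, and the main task is to close this gap. We do so by recording the weight in each orthant separately and solving the resulting extremal problem.

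Section~\ref{sec:strong} proves Theorem~\ref{main}. Section~\ref{sec:tie} treats the case $d\ge3$, $q_2=4$, in which edges and faces give the same constant. Section~\ref{sec:window} proves Theorem~\ref{window}.

\section{The Strong Threshold for Grids}\label{sec:strong}

Let $N=n^d$, and let $(E_x)$ be independent standard exponential variables indexed by the vertices. Given these, let pebbles arrive at each $x$ as an independent Poisson process of rate $E_x$, and let $D_\lambda$ be the configuration at time $\lambda$. The piles $D_\lambda(x)$ are independent and geometric with mean $\lambda$.

Since $(E_x/\sum_zE_z)_x$ is uniform on the simplex, the first $k$ pebbles to arrive have distribution $\mathcal D_{\Pnd,k}$. In particular, the probability of solvability is nondecreasing in $k$. By Chebyshev's inequality, for $\lambda\ge1$ we have with high probability
\begin{equation}\label{total}
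|D_\lambda|=\big(1+O(N^{-1/3})\big)\lambda N .
\end{equation}
We therefore study $D=D_\lambda$, where
\[
\lambda=e^{R+y}/\theta
\]
and $y$ lies in a fixed bounded interval. All estimates are uniform in $y$. The letters $c,C$ denote positive constants, and $n$ is always large.

We translate the grid so that the vertex $v$ to be reached is the origin. Define
\[
\|x\|=\sum_ia_i|x_i|,\qquad \omega(x)=e^{-\|x\|},\qquad \omega_z(x)=\omega(z)\,\omega(x-z)\le\omega(x).
\]
Write $\ip\phi D=\sum_x\phi(x)D(x)$, and call $W(X)=\sum_{x\in X}\omega(x)D(x)$ the \emph{weight} on $X$. To \emph{deliver} weight $M$ to $z$ is to put at least $M/\omega(z)$ pebbles there. Let $C_0=q_1\sum_{x\in\Z^d}\omega(x)$. Our first lemma is the weight criterion of \cite{BK}, with a movable target.

\begin{lem}\label{greedy}
No move increases $\ip{\omega_z}D$. Starting from $D$, one can deliver weight at least $\ip{\omega_z}D-C_0\omega(z)$ to $z$.
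\end{lem}

\begin{proof}
A move towards $z$ preserves $\ip{\omega_z}D$, and any other move decreases it. Make moves towards $z$ until every other vertex has fewer than $q_1$ pebbles. These leftover pebbles contribute less than $C_0\omega(z)$.
\end{proof}

The \emph{ancestors} of a pebble are the initial pebbles used up in making it. Pebbles present at the same time have disjoint sets of ancestors. If a pebble has just moved from $z$ to a neighbour $z'$ nearer the origin, then by Lemma~\ref{greedy} its ancestors $D'$ satisfy
\begin{equation}\label{anc}
\ip{\omega_z}{D'}\ge\omega(z').
\end{equation}

We next localize the problem. Put
\[
\Delta=R^{1-1/(2d+2)},\qquad r=R+7\Delta,
\]
and let $B_v(\rho)$ be the set of vertices $x$ of the grid with $\|x-v\|\le\rho$. Let $U_v$ be the event that $v$ cannot be reached using only the pebbles in $B_v(r)$. This event holds if $v$ is unreachable, and it implies $W(B_v(r))\le C_0$.

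The \emph{type} of $v\in[n]^d$ is $I=\{i:2r<v_i\le n-2r\}$. We always write $t=|I|$ and $J=[d]\setminus I$. There are $O(n^tr^d)$ vertices of type $I$. We call $v$ \emph{flush} if $v_j\in\{1,n\}$ for all $j\in J$. After reflecting so that each unit vector $e_j$, $j\in J$, points away from the nearer boundary, $B_v(r)$ contains
\[
B=\{x\in Z_I:\|x\|\le r\},\qquad\text{where }Z_I=\Z^I\times\Z_{\ge0}^J,
\]
with equality when $v$ is flush.

If the pebbles and the target lie in a box, no solution needs to leave that box: nearest-point projection turns each move into a move of the same cost, or into one that can be omitted. Hence $\Pr(U_v)$ has the same value $p_I$ for all flush vertices of type $I$.

Comparison with a volume shows that, for $\rho\ge1$,
\begin{equation}\label{count}
\big|\{x\in\Z_{\ge0}^d:\|x\|\le\rho\}\big|=\frac{\rho^d}{d!\,A}+O(\rho^{d-1}).
\end{equation}
Thus each orthant has $\theta+O(R^{d-1})$ points with $\|x\|\le R$. Also, the function $\varrho(x)=e^{-|R-\|x\||}$ has sum $O(R^{d-1})$ over $\Z^d$, sum $o(1)$ over $\|x\|>R+\Delta$, and, for $d\ge2$, sum $O(R^{d-2})$ over a hyperplane on which one coordinate is fixed. For $s=\Theta(e^R)$ and $\beta=\Theta(1)$ we have
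\begin{equation}\label{step}
\begin{split}
\frac{s\omega(x)}{1+s\omega(x)}&=\one_{\|x\|\le R}+O(\varrho(x)),\\
\log\frac{1+\beta s\omega(x)}{1+s\omega(x)}&=\big(\one_{\|x\|\le R}+O(\varrho(x))\big)\log\beta .
\end{split}
\end{equation}
The second estimate follows from the first by integration in $\log s$. The basic sum in what follows is
\[
\Lambda_I(s)=\sum_{x\in Z_I}\log(1+s\omega(x)).
\]
For $s=\Theta(e^R)$, its terms with $\|x\|>R+\Delta$ contribute $o(1)$.

\begin{lem}\label{Lambda}
Let $b_I=\frac12\sum_{j\in J}a_j$. Uniformly for bounded $h$,
\[
\Lambda_I(e^{R+h})=2^{t-1}\log n+2^t\theta(h+b_I)+O(R^{d-1}).
\]
\end{lem}

\begin{proof}
The function $f(\rho)=\log(1+e^\rho)$ satisfies $0<f''(\rho)\le e^{-|\rho|}$ and $|f(\rho)-\rho_+|\le e^{-|\rho|}$. First let $I=\emptyset$. Replacing $f(R+h-\sum a_ix_i)$ by its average over the unit cube centred at $x$ makes an error $O(\varrho(x))$. So, up to $O(R^{d-1})$, the sum is
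\[
\frac1A\int_0^\infty f(R+h+b_\emptyset-\rho)\frac{\rho^{d-1}}{(d-1)!}\,d\rho
=\frac{(R+h+b_\emptyset)^{d+1}}{(d+1)!\,A}+O(R^{d-1}).
\]
Expanding the power gives the claim. In general, splitting $Z_I$ according to which coordinates are negative gives $\Lambda_I(s)=\sum_{T\subseteq I}\Lambda_\emptyset(s/\prod_{i\in T}q_i)$. The average of $b_\emptyset-\sum_{i\in T}a_i$ over $T$ is $b_I$.
\end{proof}

Our probability estimates come from the standard method of exponential tilting, in the following form.

\begin{lem}\label{tilt}
\textup{(a)} Let $0\le\psi(x)\le C(\omega(x)+\omega(x-z))$ for some $z$, and let $0<\vartheta\le C\theta$. Then
\[
\log\Pr(\ip\psi D\le M)\le\vartheta M-\sum_x\log(1+\lambda\vartheta\psi(x))+O(\log^{d+1}R).
\]

\textup{(b)} Let $u(x)=\Theta(\lambda\theta\omega(x))$ uniformly on $B$, and let $m=\sum_Bu/(1+u)$. Let $Q$ be the law obtained by giving $E_x$ rate $1+u(x)$ for each $x\in B$. If $0\le\phi\le\omega$ is supported on $B$, then under $Q$ the variable $\ip\phi D$ has mean $\sum_B\lambda\phi/(1+u)$ and variance $O(1/\theta)$. Every event $\mathcal E$ with $Q(\mathcal E)\ge1/2$ satisfies
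\[
\log\Pr(\mathcal E)\ge m-\sum_B\log(1+u)-O(\sqrt\theta).
\]
\end{lem}

\begin{proof}
For $h\ge0$ we have
\[
\E e^{-hD(x)}=\frac1{1+\lambda(1-e^{-h})}\le\frac{1+h}{1+\lambda h}.
\]
Part (a) follows from Markov's inequality, since $\sum_x\log(1+C\theta\omega(x))=O(\log^{d+1}R)$ by \eqref{count}.

Under $Q$, the pile $D(x)$ is geometric with mean $\lambda_x=\lambda/(1+u(x))$, and $\omega(x)\lambda_x$ is at most $Cu(x)/(\theta(1+u(x)))$. By \eqref{step}, $m=O(\theta)$. Hence the variance is at most $\sum_B\omega^2(\lambda_x+\lambda_x^2)=O(1/\theta)$. Finally, $d\Pr/dQ=\prod_Be^{u(x)E_x}/(1+u(x))$. Under $Q$ the sum $\sum_Bu(x)E_x$ has mean $m$ and variance at most $m$, so it is at least $m-2\sqrt m$ with probability at least $3/4$.
\end{proof}

Taking $\psi=\omega$ on $B_v(R+\Delta)$ and $\vartheta=\theta$ gives, for every vertex $v$,
\begin{equation}\label{crude}
\Pr\big(W(B_v(R+\Delta))\le C_0\big)\le\exp\big(-2^{t-1}\log n+O(\theta)\big).
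\end{equation}
Since $\theta=o(\log n)$, and $2^{t-1}>t$ unless $t\in\{1,2\}$, it follows that
\begin{equation}\label{others}
\sum_{v\,:\,t\notin\{1,2\}}\Pr(U_v)=o(1).
\end{equation}
This reduction also appears in \cite{BK}. In Lemmas~\ref{plans}--\ref{local} we assume $t\in\{1,2\}$.

Put $K=\lceil3\log_2R\rceil$ and $\eta=R^{-2}$. The orthants of $Z_I$ are indexed by $\sigma\in\{\pm1\}^I$. A configuration on $Z_I$ is \emph{generic} if its pebbles all lie at points with $|x_i|\ge K$ for every $i$. Its \emph{profile} is the vector of its weights on the $2^t$ orthants. We write $\gm(\w)$ for the geometric mean of the coordinates of $\w$, and we define
\[
\zeta_I=2^{-t}\quad\text{if }t<d,\qquad\zeta_I=\xi\quad\text{if }t=d.
\]
The next two lemmas show that $\zeta_I$ is essentially the largest geometric mean of a profile that fails to reach the origin.

\begin{lem}\label{plans}
There is a compact set $\cS_I\subseteq[0,1]^{2^t}$, closed under decreasing coordinates within $[0,1]$, with the following properties.
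\begin{enumerate}
\item[(a)] If a generic configuration does not reach the origin, then its profile is at most $\w+\eta\one$ for some $\w\in\cS_I$.
\item[(b)] Every $\w\in\cS_I$ has $\gm(\w)\le\zeta_I$, with equality only if $w_\sigma=w_{-\sigma}$ for all $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{plan} is a list of at most three targets, each with a positive demand, such that delivering all the demanded weights allows us to reach the origin. Each target $z$ will have one coordinate equal to $\pm K$ and the others in $[-2,2]$. Then $\omega_z/\omega$ is constant on the generic part of each orthant, and we call this constant the \emph{efficiency} of that orthant. A vector $\w$ \emph{funds} the plan if each $w_\sigma$ can be shared among the targets so that every demand is met. Here a share is multiplied by its efficiency, and only efficiencies of at least $q_1^{-4}$ may be used.

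Take a configuration as in (a), and obtain $\w$ from its profile by subtracting $\eta$ from each coordinate and taking positive parts. Then $\w$ funds no plan. Indeed, a generic pebble has weight at most $R^{-3}$, so any sharing can be carried out with error $O(R^{-3})$, and by Lemma~\ref{greedy} each delivery loses $O(R^{-3})$. Each target draws on an orthant with $w_\sigma>0$, whose spare weight $\eta$ would cover these losses.

If $t<d$, use the single demand $1$ at $Ke_j$ for some $j\in J$. All efficiencies are $1$, so we may take $\cS_I=\{\w\ge0:\sum w_\sigma\le1\}$. If $t=d=1$, the demands $1$ at $K$ and $1$ at $-K$, taken separately, allow $\cS_I=[0,1]^2$. In both cases (b) is clear.

Now let $t=d=2$. Write $w_1,w_2,w_3,w_4$ for the coordinates belonging to the north-east, north-west, south-west and south-east quadrants. A demand of $1$ at $\pm Ke_i$ shows that
\begin{equation}\label{adjacent}
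w_1+w_2,\quad w_2+w_3,\quad w_3+w_4,\quad w_4+w_1\ \le\ 1 .
\end{equation}
Put $\gamma=q_1^{-2}$, $w_+=w_1+w_4/q_2^2$ and $w_-=w_2+w_3/q_2^2$. Each of the following plans, once its demands are met, yields $q_2$ pebbles on $(0,1)$.
\begin{enumerate}
\item[(P1)] For $q_2\ge3$, demand $1/q_2$ at each of $(\pm K,1)$ and $1-2/q_2$ at $(0,K)$. This is funded if $w_+,w_-\ge1/q_2$ and $w_++w_-\ge1$.
\item[(P2)] For $q_2=2$, demand $1/2$ at $(K,1)$ and $1/4$ at each of $(-K,2)$ and $(0,K)$. This is funded if $w_+\ge1/2$, $w_2+w_3/16\ge1/4$ and $w_++w_2+w_3/16\ge1$.
\item[(P3)] For $q_2=2$, demand $1/2$ at $(K,1)$, $(q_1-1)/(2q_1)$ at $(-K,1)$ and $1/(2q_1)$ at $(-1,K)$. This is funded if $w_+\ge1/2$ and $w_-+\gamma(w_+-1/2)\ge1/2$.
\end{enumerate}
To check the funding conditions, first give all of $w_4$ to the eastern target and all of $w_3$ to the western one. Since $w_3,w_4\le1$, neither demand is exceeded. In (P1) and (P2), complete these two demands from $w_1$ and $w_2$, and send the remainder to $(0,K)$. In (P3), complete the eastern demand from $w_1$ and send the rest of $w_1$ to $(-1,K)$, where it counts for $\gamma(w_+-1/2)\le3\gamma/4\le1/(2q_1)$. Then complete the last two demands from $w_2$.

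Let $\bar q=q_2$ if $q_2\ge3$, and $\bar q=4$ if $q_2=2$. Define $\cS_I$ to be the set of $\w\ge0$ that satisfy \eqref{adjacent} and, possibly after reflections in the axes, one of the following conditions.
\begin{enumerate}
\item[(A)] $w_2+w_3/\bar q^2\le1/\bar q$.
\item[(B)] $q_2\ge3$ and $(1+q_2^{-2})(w_1+w_2+w_3+w_4)\le2$.
\item[(C)] $q_2=2$, and $\alpha=(w_1+w_3)/2$, $\beta=(w_2+w_4)/2$ satisfy
\[
17\alpha+20\beta\le16,\qquad(1+4\gamma)\alpha+(4+\gamma)\beta\le2+2\gamma .
\]
\item[(D)] $q_2=2$, and $\alpha=(w_1+w_4)/2$, $\beta=(w_2+w_3)/2$ satisfy
\[
20\alpha+17\beta\le16,\qquad\beta+\gamma\alpha\le\tfrac25(1+\gamma).
\]
\end{enumerate}

To prove (a), suppose that (A) fails for all reflections of $\w$. If $q_2\ge3$, then (P1) gives $w_++w_-\le1$. Adding the corresponding inequality for the lower half-plane gives (B).

If $q_2=2$, reflect so that $w_+\ge w_-$. We claim that
\[
w_1+w_2+\frac{w_3}{16}+\frac{w_4}4\le1,\qquad w_-+\gamma w_+\le\frac{1+\gamma}2 .
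\]
Indeed, the failure of either inequality forces $w_+\ge1/2$, and then (P2) or (P3) is funded. The same argument in the lower half-plane gives both inequalities with $(w_1,w_2,w_3,w_4)$ replaced by either $(w_3,w_4,w_1,w_2)$ or $(w_4,w_3,w_2,w_1)$. Averaging gives (C) in the first case and (D) in the second.

It remains to prove (b). In case (B) it is the inequality of arithmetic and geometric means.

In case (C) we have $\gm(\w)^2\le\alpha\beta$. Both constraints are tight at
\begin{equation}\label{vertex}
\alpha_0=\frac{8-8\gamma}{16-21\gamma},\qquad\beta_0=\frac{6-10\gamma}{16-21\gamma},
\end{equation}
and $\alpha_0\beta_0=\xi^2$. As $\gamma$ increases from $0$ to $1/4$, the ratio $\alpha_0/\beta_0$ increases from $4/3$ to $12/7$. It therefore lies between $20/17$ and $(4+\gamma)/(1+4\gamma)\ge17/8$, so a positive combination of the constraints gives $\alpha/\alpha_0+\beta/\beta_0\le2$. Hence $\gm(\w)\le\xi$, with equality only for $\w=(\alpha_0,\beta_0,\alpha_0,\beta_0)$. On the line $17\alpha+20\beta=16$, the product $\alpha\beta$ decreases as $\alpha/\beta$ increases beyond $20/17$. So, when $q_2=2$,
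\[
\xi^2=\frac{336}{1849}\quad\text{if }q_1=2,\qquad\xi^2\ge\frac{2816}{15129}>0.186\quad\text{if }q_1\ge3 .
\]

In case (D), again $\gm(\w)^2\le\alpha\beta$. If $q_1=2$, the constraints are tight at $(10/21,8/21)$. Since $17/20<5/4<4$, the same argument gives $\alpha\beta\le80/441<336/1849$. Let $q_1\ge3$. If $\beta\le2/5$, then $\alpha\beta\le\beta(16-17\beta)/20\le0.184$. If $\beta>2/5$, the second constraint gives $\alpha+\beta\le4/5$, so $\alpha\beta\le0.16$. Thus $\gm(\w)<\xi$.

In case (A), put $\alpha=1-w_4$. Then $w_1,w_3\le\alpha$ by \eqref{adjacent}, and $w_3(\bar q-w_3)$ is increasing in $w_3$, so
\[
w_1w_2w_3w_4\le\alpha^2(1-\alpha)(\bar q-\alpha)/\bar q^2 .
\]
The right side decreases in $\bar q$. On $[0,1]$, the function $\alpha^2(1-\alpha)(3-\alpha)$ is largest at $\alpha=(3-\sqrt3)/2$, where it is below $0.35$. For $q_2\ge3$ the product is therefore below $0.039<(9/20)^4\le\xi^4$. For $q_2=2$ it is below $(0.35+4/27)/16<0.032<\xi^4$.
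\end{proof}

Let $\w^*$ be the vector with all coordinates equal to $\zeta_I$, except that $\w^*=(\alpha_0,\beta_0,\alpha_0,\beta_0)$ when $t=d=2$ and $q_2=2$. In every case $\gm(\w^*)=\zeta_I$. For ordinary pebbling on the square grid, $\w^*$ is the chequered vector $(24,14,24,14)/43$.

\begin{lem}\label{obstruction}
Let $v$ be flush, let $0<\delta<1/q_1$, and let $Y$ be the set of points with $|x_i|\le2$ for some $i$. Suppose that a configuration has weight at most $\delta$ on $Y$, and at most $(1-3\delta)w^*_\sigma$ on the rest of each orthant $\sigma$. Then it does not reach the origin.
\end{lem}

\begin{proof}
If $t<d$, the total weight is less than $1$. If $d=1$, the first pebble to reach the origin has all its ancestors on one side, and each side has weight less than $1$.

Let $t=d=2$. The origin and its neighbours are initially empty. Suppose that the origin is reached. We shall deduce an inequality $\ip\phi D\ge M$ in which $M\ge1/2$ and $\phi\le\omega$, where $\phi/\omega$ is a constant $\phi_\sigma$ on each quadrant outside $Y$, and $\sum\phi_\sigma w^*_\sigma\le M$. This is impossible, because $(1-3\delta)M+\delta<M$.

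Let the first pebble to reach the origin come from $z=\pm e_i$. Then $\ip{\omega_z}D\ge1$ by \eqref{anc}. This suffices if $q_2\ge3$, since $2\xi(1+q_i^{-2})\le1$. It also suffices if $q_2=2$, $q_1\ge3$ and $i=1$, since $(\alpha_0+\beta_0)(1+\gamma)\le1$ for $\gamma\le1/9$.

By the symmetries of $\w^*$, the only remaining case is $q_2=2$ and $z=(0,1)$. Each of the two pebbles used at $z$ came from one of $(0,2)$, $(1,1)$ and $(-1,1)$. The efficiencies of the four quadrants for these vertices are, respectively,
\[
\big(1,1,\tfrac1{16},\tfrac1{16}\big),\qquad\big(1,\gamma,\tfrac\gamma4,\tfrac14\big),\qquad\big(\gamma,1,\tfrac14,\tfrac\gamma4\big).
\]
The two pebbles have disjoint sets of ancestors, each satisfying \eqref{anc} with right side $1/2$. If neither came from $(-1,1)$, adding the two inequalities gives $M=1$ with $(\phi_\sigma)=(1,1,\frac1{16},\frac14)$. If one came from $(-1,1)$, add its inequality to $\gamma$ times the other. This gives $M=(1+\gamma)/2$ with $(\phi_\sigma)=(\gamma,1,\frac14,\frac\gamma4)$. In both cases $\sum\phi_\sigma w^*_\sigma=M$, because the constraints in (C) are tight at \eqref{vertex}.
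\end{proof}

We now convert profiles into probabilities. Let $X_\sigma$ be the set of points of orthant $\sigma$ with $\|x\|\le R+\Delta$ and $|x_i|\ge2K$ for all $i$, and let $\W=(W(X_\sigma))_\sigma$.

\begin{lem}\label{profile}
Fix $0<\zeta\le1$ and $C>0$. The probability that $W(B_v(r))\le C_0$, and that $\W\le\w+C\eta\one$ for some $\w\in[0,1]^{2^t}$ with $\gm(\w)\le\zeta$, is at most
\[
\exp\big(-t\log n-2^t\theta(y+b_I-1-\log\zeta)+O(\eps\theta)\big).
\]
If $v$ is not flush, this bound may be multiplied by $e^{-c\theta}$.
\end{lem}

\begin{proof}
Increase $\w$ within the unit cube until $\gm(\w)=\zeta$. Its coordinates are then at least $\zeta^4$. Round the coordinates of $\w+C\eta\one$ up to multiples of $1/R$. There are $O(R^4)$ possible results, so it suffices to treat the event $\W\le\w$ for a single $\w$ whose coordinates are $\Theta(1)$ and whose geometric mean is $\zeta+O(1/R)$.

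Let $\psi=\omega/w_\sigma$ on $X_\sigma$ and $\psi=\omega/R$ on the rest of $B_v(r)$. Our event implies $\ip\psi D\le2^t+C_0/R$. Put $s=\lambda\theta=e^{R+y}$. Only $O(KR^{d-1})$ points of $Z_I$ with $\|x\|\le R+\Delta$ lie in no $X_\sigma$, and at each of them $\log(1+s\psi)\ge\log(1+s\omega)-\log R$. Thus \eqref{step} gives
\[
\sum_B\log(1+s\psi)\ge\Lambda_I(s)-2^t\theta\log\zeta-O(R^{d-1}\log^2R).
\]
Now apply Lemma~\ref{tilt}(a) with $\vartheta=\theta$, and Lemma~\ref{Lambda}, noting that $2^{t-1}=t$.

If $v$ is not flush, then $B_v(r)$ also meets a layer $x_j=-1$ with $j\in J$. This layer has at least $cR^{d-1}$ vertices with $\|x\|\le R/2$, and each adds at least $R/3$ to $\sum\log(1+s\psi)$.
\end{proof}

\begin{lem}\label{local}
Let $y_I=1+\log\zeta_I-b_I$. Then
\[
\log p_I=-t\log n-2^t\theta(y-y_I)+O(\eps\theta).
\]
If $v$ has type $I$ and is not flush, then $\Pr(U_v)\le e^{-c\theta}p_I$.
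\end{lem}

\begin{proof}
The upper bounds follow from Lemmas~\ref{plans} and~\ref{profile}. For the lower bound, assign each point of $B$ to an orthant containing it. Apply Lemma~\ref{tilt}(b) with
\[
u=\frac{\lambda\theta\omega}{(1-C\eps)w^*_\sigma}\quad\text{on orthant }\sigma,
\]
where $C$ is a large constant. By \eqref{step}, under $Q$ the weight on $B\cap Y$ has mean $O(1/R)=o(\eps)$, and the weight on the rest of orthant $\sigma$ in $B$ has mean $(1-C\eps+O(1/R))w^*_\sigma$. The standard deviations are $O(R^{-d/2})=O(\eps)$. So Lemma~\ref{obstruction}, with $\delta=\eps$, gives $Q(U_v)\ge1/2$. Also by \eqref{step},
\[
m=2^t\theta+O(R^{d-1}),\qquad\sum_B\log(1+u)=\Lambda_I(\lambda\theta)-2^t\theta\log\zeta_I+O(\eps\theta).
\]
Since $\sqrt\theta=O(\eps\theta)$, Lemma~\ref{Lambda} finishes the proof.
\end{proof}

Let $y^*$ be the largest $y_I$ with $t\in\{1,2\}$. We have $e^{y_I-1}=\zeta_I\prod_{j\in J}q_j^{-1/2}$. For $d=2$ and $t=1$ this is at most $2^{-3/2}<\xi$. For $d\ge3$ its largest values with $t=1$ and $t=2$ are
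\[
\tfrac12(q_2\cdots q_d)^{-1/2}\qquad\text{and}\qquad\tfrac14(q_3\cdots q_d)^{-1/2}.
\]
Hence $y^*=1+\log\xi$ in all cases. The maximum is attained by the critical types, and by no others unless $d\ge3$ and $q_2=4$.

\begin{proof}[Proof of Theorem~\ref{main}, upper bound]
Take $y=y^*+C\eps$ with $C$ large. By Lemma~\ref{local}, each type with $t\in\{1,2\}$ contributes $O(r^de^{-\eps\theta})=o(1)$ to $\sum_v\Pr(U_v)$. By \eqref{others}, the remaining types also contribute $o(1)$. Thus $D_\lambda$ is solvable with high probability. By \eqref{total}, so is a random configuration of at least $(1+2C\eps)\xi Ne^{R+1}/\theta$ pebbles.
\end{proof}

For the lower bound we must show that pebbles outside $B_v(r)$ do not matter. We first show that a few nearer pebbles can replace them.

\begin{lem}\label{replay}
Let $0<\rho<r$ and $\phi(x)=\min\{1,e^{\rho-\|x\|}\}$. Suppose that $D$ reaches the origin $v$, and write $D=D^{\rm in}+D^{\rm out}$ for its parts inside and outside $B_v(r)$. Then $D^{\rm in}+F$ reaches the origin for some configuration $F$, supported on the vertices of $B_v(\rho)$ that have a neighbour outside $B_v(\rho)$, with
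\[
|F|\le\sum_{x\notin B_v(\rho)}\phi(x)\big(D^{\rm out}(x)+q_1\big).
\]
\end{lem}

\begin{proof}
Take a solution for $D$ and replay it from $D^{\rm in}$. Skip a move out of a vertex $x\notin B_v(\rho)$ whenever $x$ has too few pebbles. If a skipped move would have put a pebble in $B_v(\rho)$, supply that pebble by hand, and let $F$ consist of the pebbles so supplied. The two games always agree on $B_v(\rho)$, so all moves out of this set are legal and the origin is reached.

Let $S(x,x')$ count the skipped moves from $x$ to $x'$, and let $q_{xx'}$ be their cost. Just after the last skipped move out of $x$, the replay has fewer than $q_1$ pebbles on $x$, while the original game has at least none. Comparing the two piles gives, for every $x\notin B_v(\rho)$,
\[
\sum_{x'}q_{xx'}S(x,x')\le D^{\rm out}(x)+q_1+\sum_{x'}S(x',x).
\]
Multiply by $\phi(x)$ and sum over these $x$, using $q_{xx'}\phi(x)\ge\phi(x')$. The skipped moves ending outside $B_v(\rho)$ cancel, and those ending inside contribute at least $|F|$ on the left.
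\end{proof}

The extra pebbles can be found by waiting a very short time.

\begin{lem}\label{sprinkle}
Let $\lambda'=(1+R^{-d-1})\lambda$. With high probability, every vertex $v$ for which $U_v$ holds at time $\lambda'$ is unreachable at time $\lambda$.
\end{lem}

\begin{proof}
With high probability no pile of $D_\lambda$ exceeds $\lambda\log^2n$. In that case, Lemma~\ref{replay} with $\rho=R+3\Delta$ gives, for any reachable $v$,
\[
|F|\le O(R^{d-1})\big(1+e^{-4\Delta}\lambda\log^2n\big)\le\lambda e^{-3\Delta}.
\]
Call $x$ \emph{rich} if at least $\lambda e^{-2\Delta}$ pebbles arrive there between times $\lambda$ and $\lambda'$. The number arriving is geometric with mean $\lambda R^{-d-1}$, so each vertex independently fails to be rich with probability at most $e^{-\Delta}$.

Let $G_v$ be the event that $B_z(\Delta)$ contains a rich vertex for every $z\in B_v(\rho)$ with a neighbour outside $B_v(\rho)$. These balls lie in $B_v(r)\setminus B_v(R+\Delta)$, and each has at least $c\Delta^d$ vertices. So $G_v$ fails with probability at most $O(R^d)e^{-c\Delta^{d+1}}$. If $G_v$ holds, the new pebbles in $B_v(r)$ can produce $F$, at a cost of at most $e^\Delta$ per pebble.

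A counterexample $v$ must therefore have $G_v$ failing. It also has $W(B_v(R+\Delta))\le C_0$ at time $\lambda$, and these two events are independent. By \eqref{crude}, the expected number of such $v$ is at most $\exp(O(\theta)-c\Delta^{d+1})$. This is $o(1)$, since $\Delta^{d+1}=R^{d+1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, lower bound]
Take $y=y^*-C\eps$ with $C$ large, and let $I$ be critical. There are at least $c(n/r)^t$ flush vertices of type $I$ whose balls $B_v(r)$ are disjoint. Their events $U_v$ are independent, and at time $\lambda'$ each has probability at least $n^{-t}e^{\eps\theta}$ by Lemma~\ref{local}. As $e^{\eps\theta}/r^t\to\infty$, one of them holds with high probability. By Lemma~\ref{sprinkle}, $D_\lambda$ is then unsolvable with high probability. By \eqref{total}, so is a random configuration of at most $(1-2C\eps)\xi Ne^{R+1}/\theta$ pebbles. Together with the upper bound, this gives the formula for $P_{1/2}$ and shows that the threshold is strong.
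\end{proof}

\section{Edges and Faces}\label{sec:tie}

When $d\ge3$ and $q_2=4$, the types $\{1\}$ and $\{1,2\}$ both attain $y^*$. To separate them we need the next term of $\log p_I$. In this section $d\ge3$ and $t\in\{1,2\}$. Put
\[
\theta'=\frac{R^{d-1}}{(d-1)!\,A},\qquad L_I=2^t\theta-\Lambda_I(2^t\lambda\theta).
\]
For $j\in J$, the hyperplane $x_j=0$ contains $2^ta_j\theta'+O(R^{d-2})$ points of $Z_I$ with $\|x\|\le R$, by \eqref{count}. Pebbles on this hyperplane are less useful if the last move comes from $e_j$: on $Z_I$ we have
\[
\omega_{e_j}=(1-\beta_j\one_{x_j=0})\,\omega,\qquad\text{where }\beta_j=1-q_j^{-2}.
\]
The combined effect of these losses is measured by
\begin{equation}\label{gJ}
g_J=\int_0^\infty\Big(1-\sum_{j\in J}\nu_j(\tau)\Big)_+d\tau,\qquad\text{where }\nu_j(\tau)=\Big(\frac1{\beta_j}-\frac{a_j}\tau\Big)_+ .
\end{equation}
Let $\tau_J$ be the unique point at which $\sum_{j\in J}\nu_j(\tau)=1$, and put
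\[
\bar\nu_j=\nu_j(\tau_J),\qquad c_j=1-\bar\nu_j\beta_j=\min\{1,a_j\beta_j/\tau_J\}.
\]
Since $\int_0^{\tau_J}\nu_j=\tau_J\bar\nu_j+a_j\log c_j$, we have
\begin{equation}\label{gJ2}
g_J=-\sum_{j\in J}a_j\log c_j .
\end{equation}

\begin{lem}\label{second}
We have $\log p_I\ge L_I+2^t\theta'(g_J+o(1))$, with equality if $|J|\ge2$. If $d=3$, $I=\{1,2\}$ and $q_3=2$, the lower bound holds with $3a_3^2$ in place of $g_J$.
\end{lem}

\begin{proof}
Let $\psi=\sum_{j\in J}\bar\nu_j\omega_{e_j}$ on $B$. Then $q_1^{-2}\omega\le\psi\le\omega$. Apart from $O(R^{d-2})$ points, $\psi=c_j\omega$ on each hyperplane $x_j=0$ with $j\in J$, and $\psi=\omega$ off these hyperplanes. In a range $\vartheta=2^t\theta+O(R^{d-1})$, the derivative of $\vartheta-\Lambda_I(\lambda\vartheta)$ is $O(1/R)$ by \eqref{step}. For such $\vartheta$, \eqref{step} and \eqref{gJ2} therefore give
\begin{equation}\label{value}
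\vartheta-\sum_B\log(1+\lambda\vartheta\psi)=L_I+2^t\theta'g_J+O(R^{d-2}).
\end{equation}

We begin with the upper bound, so let $|J|\ge2$. By Lemmas~\ref{profile} and~\ref{local}, the part of $U_v$ on which $\sum_\sigma W(X_\sigma)\le1-1/q_1+\eta$ has probability $o(p_I)$. Suppose that $U_v$ holds and that this sum is larger.

Let $Z$ be the set of $x\in B$ with $x_j<K$ for at most one $j\in J$. We claim that $\ip{\omega_{e_j}\one_Z}D\le1+\eta$ for each $j\in J$. Choose $k\in J\setminus\{j\}$. Delivering weight $1/q_j$ to $e_j+Ke_k$ and $1-1/q_j$ to $Ke_j$ would put $q_j$ pebbles on $e_j$. Measured by $\omega_{e_j}$, pebbles with $x_k\ge K$ count in full at the first target, and pebbles with $x_j\ge K$ count in full at the second. Every pebble in $Z$ is of at least one of these kinds. The pebbles of both kinds have weight exceeding either demand by at least $\eta$. So if the claim failed, both demands could be met with $\eta$ to spare. As in Lemma~\ref{plans}, this covers the rounding losses, and the claim follows.

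Let $\psi'=\psi$ on $Z$ and $\psi'=\eta\psi$ on $B\setminus Z$. By the claim, $\ip{\psi'}D\le1+O(\eta)$. Since $|B\setminus Z|=O(K^2R^{d-2})$, replacing $\psi$ by $\psi'$ changes \eqref{value} by $O(R^{d-2}\log^3R)=o(\theta')$. Lemma~\ref{tilt}(a) with $\vartheta=2^t\theta$ gives the upper bound.

For the lower bound, apply Lemma~\ref{tilt}(b) with $u=\lambda\vartheta\psi$. For $\theta\le\vartheta\le8\theta$ we have $\E_Q\ip\psi D=m/\vartheta$ and $m=2^t\theta+O(R^{d-1})$. By continuity we may choose $\vartheta=2^t\theta+O(R^{d-1})$ so that
\begin{equation}\label{choice}
\E_Q\ip\psi D=1-R^{-5/4}.
\end{equation}
Here and below $D$ is restricted to $B$. For $j\in J$, summing \eqref{step} over the hyperplanes gives
\[
\E_Q\ip{\omega_{e_j}-\psi}D=\frac{2^t\theta'}\vartheta\Big(\sum_{k\in J}\bar\nu_k\frac{a_k\beta_k}{c_k}-\frac{a_j\beta_j}{c_j}\Big)+O(R^{-2}).
\]
The bracket is at most $0$, because $a_k\beta_k/c_k\ge\tau_J$ for all $k$, with equality when $\bar\nu_k>0$. For $i\in I$ we have $\E_Q\ip{\omega_{\pm e_i}}D=(1+q_i^{-2})/2+o(1)$.

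All standard deviations are $O(R^{-3/2})$, and $\E_QD(0)=O(1/\theta)$. So with $Q$-probability $1-o(1)$, the origin is empty and $\ip{\omega_z}D<1$ for each of its neighbours $z$. Then $U_v$ holds by \eqref{anc}. Since $m=\vartheta-o(\theta')$ and $\sqrt\theta=o(\theta')$, the lower bound follows from \eqref{value}.

Finally, let $d=3$, $I=\{1,2\}$ and $q_3=2$. We now use
\[
\psi=4^{-\one_T}\omega_{e_3},\qquad\chi=1+R^{-2/3}(\sgn x_1+\sgn x_2),\qquad u=\lambda\vartheta\psi/\chi,
\]
where $T=\{x:x_1\le0,\ x_2\le0,\ x_3\le1\}$. The plane $x_3=0$ and the set $T$ have, respectively, $4a_3\theta'+O(R)$ and $2a_3\theta'+O(R)$ points with $\|x\|\le R$. So \eqref{value} holds for this $\psi$ with $3a_3^2$ in place of $g_J$.

The function $\chi-1$ sums to zero over the points with $\|x\|\le R$. Hence \eqref{step} gives
\begin{align*}
\vartheta\,\E_Q\ip\psi D&=\sum_B\frac{\chi u}{1+u}=m+o(\theta'),\\
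\sum_B\log(1+u)&=\sum_B\log(1+\lambda\vartheta\psi)+o(\theta').
\end{align*}
We may again choose $\vartheta$ to satisfy \eqref{choice}, and it remains to show that $Q(U_v)\to1$. By \eqref{step},
\[
\E_QW(B)=1+O(1/R),\qquad\E_QW(\{x_i<0\})=\tfrac12(1-R^{-2/3})+O(1/R)\quad(i=1,2).
\]
So with $Q$-probability $1-o(1)$, the vertices $0$ and $e_3$ are empty, and for $i=1,2$,
\begin{equation}\label{three}
\ip{\omega_{\pm e_i}}D<1,\qquad\ip\psi D<1,\qquad W(B)+W(\{x_i<0\})<\tfrac32 .
\end{equation}

Suppose that the origin is nevertheless reached. The first pebble to arrive comes from $e_3$, and the two pebbles used there came from vertices $z',z''$ among $e_3\pm e_1$, $e_3\pm e_2$ and $2e_3$. Their disjoint sets of ancestors satisfy $\ip{\omega_{z'}}{D'}\ge1/2$ and $\ip{\omega_{z''}}{D''}\ge1/2$. If, say, $z'=e_3-e_i$, then $\omega_{z'}\le\omega/2$ on $x_i\ge0$, and
\[
\tfrac34\le\ip{\omega_{z'}}{D'}+\tfrac12\ip{\omega_{z''}}{D''}\le\tfrac12W(B)+\tfrac12W(\{x_i<0\}).
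\]
Otherwise $\omega_{z'},\omega_{z''}\le\psi$, and $\ip\psi D\ge1$. Both conclusions contradict \eqref{three}.
\end{proof}

We can now break the tie.

\begin{lem}\label{tie}
Let $d\ge3$ and $q_2=4$. Then $\log p_{\{1,2\}}-2\log p_{\{1\}}$ is at least $c\theta'$ if $d=3$, and at most $-c\theta'$ if $d\ge4$.
\end{lem}

\begin{proof}
Put $s=2\lambda\theta$ and $\ell=\log2$. Splitting according to whether $x_2$ is negative gives $\Lambda_{\{1,2\}}(2s)=\Lambda_{\{1\}}(2s)+\Lambda_{\{1\}}(s/2)$. With $f$ as in Lemma~\ref{Lambda}, it follows that
\[
2L_{\{1\}}-L_{\{1,2\}}=\sum_{x\in Z_{\{1\}}}H(\log s-\|x\|),\qquad H(\rho)=f(\rho+\ell)+f(\rho-\ell)-2f(\rho).
\]
The function $H$ is the convolution of $(\ell-|\rho|)_+$ with the logistic density $f''$, whose characteristic function at $h$ is $\pi h/\sinh\pi h$. Thus $\widehat H(0)=\ell^2$ and $|\widehat H(h)|\le\ell^2\pi h/\sinh\pi h$. Since $\pi^2/\ell>14$, Poisson summation shows that $\sum_{k\in\Z}H(\rho-2k\ell)$ is within one per cent of $\ell/2$ for every $\rho$.

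Now sum over $x_2\ge0$ first, recalling that $a_2=2\ell$ and $H(\rho)=O(e^{-|\rho|})$. The line starting at a point $x$ of the hyperplane $x_2=0$ contributes $\one_{\|x\|\le R}$ times a full sum of the kind just estimated, up to an error $O(\varrho(x))$. The hyperplane has $(4\ell+o(1))\theta'$ points with $\|x\|\le R$. As $\ell^2/2=0.240\ldots$, we obtain
\[
0.23<\frac{2L_{\{1\}}-L_{\{1,2\}}}{4\theta'}<0.25 .
\]

Let $J_1=\{2,\dots,d\}$ and $J_2=\{3,\dots,d\}$. For $j\ge3$ we have $q_j\le4$, and so $\nu_j\ge\nu_2$ pointwise. By \eqref{gJ2}, the value of $g_J$ for $k$ directions of cost $4$ is
\[
G_k=-k\log4\,\log\Big(1-\frac{15}{16k}\Big),\qquad G_2=1.753\ldots,\quad G_3=1.558\ldots .
\]
If $d\ge4$, then \eqref{gJ} gives
\[
g_{J_2}-g_{J_1}=\int_0^\infty\min\Big\{\nu_2,\Big(1-\sum_{j\in J_2}\nu_j\Big)_+\Big\}\le\int_0^\infty\min\{\nu_2,(1-2\nu_2)_+\}=G_2-G_3<0.2 .
\]
The result follows from the upper bound of Lemma~\ref{second} for $\{1,2\}$ and the lower bound for $\{1\}$.

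If $d=3$, we use the lower bound for $\{1,2\}$ and the upper bound for $\{1\}$. Here $g_{J_2}=2a_3^2$. For $q_3\ge3$ we have $g_{J_2}-g_{J_1}\ge2\log^23-G_2>0.6$. For $q_3=2$ we have $g_{J_1}\le g_{J_2}$, so $3a_3^2-g_{J_1}\ge\log^22>0.48$. Both quantities exceed $0.25$.
\end{proof}

\section{The Critical Window}\label{sec:window}

We return to arbitrary $d$ and $\q$. Let $I$ be a critical type, so that $t=t^*$, and let $V^*$ be the set of flush vertices of all critical types. By symmetry, these vertices have a common probability $p=p_I$. Let $\mu(\lambda)=|V^*|p$, and note that $|V^*|=\Theta(n^t)$. Although we know $\log p$ only up to a large error, its derivative can be estimated directly.

\begin{lem}\label{derivative}
Uniformly for bounded $y$, we have $\dfrac{d\log p}{d\log\lambda}=-(1+o(1))2^t\theta$.
\end{lem}

\begin{proof}
The event $U_v$ consists of finitely many configurations $F$ on $B$, each of probability $\lambda^{|F|}(1+\lambda)^{-|F|-|B|}$. Differentiating gives
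\[
\frac{d\log p}{d\log\lambda}=-\frac1{1+\lambda}\sum_{x\in B}\big(\lambda-\E[D(x)\mid U_v]\big).
\]
Since $\Pr(U_v\mid D(x)=j)$ is nonincreasing in $j$, every term of the sum lies in $[0,\lambda]$. If $\|x\|\le R-\Delta$, then $U_v$ forces $D(x)<e^{R-\Delta}=o(\lambda)$, so the term is $(1-o(1))\lambda$. By \eqref{count}, both $|B|$ and the number of these $x$ are $(1+o(1))2^t\theta$.
\end{proof}

By Lemma~\ref{local} and continuity, there is a time $\lambda_0$, corresponding to $y=y^*+O(\eps)$, with $\mu(\lambda_0)=1$. Put $\lambda_\kappa=(1+\kappa/(2^t\theta))\lambda_0$. For fixed $\kappa$, Lemma~\ref{derivative} gives
\begin{equation}\label{mean}
\mu(\lambda_\kappa)\to e^{-\kappa}.
\end{equation}
At time $\lambda_\kappa$ we also have
\begin{equation}\label{noncritical}
\sum_{v\notin V^*}\Pr(U_v)=o(1).
\end{equation}
Indeed, \eqref{others} and Lemma~\ref{local} deal with all vertices except the flush vertices of a noncritical type attaining $y^*$. Such a type exists only when $d\ge3$ and $q_2=4$, and by symmetry we may take it to be $\{1\}$ or $\{1,2\}$. If $d\ge4$, then $np_{\{1\}}=O(1)$, and Lemma~\ref{tie} gives $n^2p_{\{1,2\}}=o(1)$. If $d=3$, then $n^2p_{\{1,2\}}=O(1)$, and Lemma~\ref{tie} gives $np_{\{1\}}=o(1)$.

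We need one more lemma, which says that the events $U_v$ do not cluster.

\begin{lem}\label{pairs}
At time $\lambda_\kappa$, the sum of $\Pr(U_v\cap U_{v'})$ over distinct $v,v'\in V^*$ with $B_v(r)\cap B_{v'}(r)\ne\emptyset$ is $o(1)$.
\end{lem}

\begin{proof}
If $v$ and $v'$ have different types, then $v$ is within distance $O(r)$ of the boundary in one of the directions of its type. There are $O(n^{t-1}r^{2d})$ such pairs, and each contributes at most $p=O(n^{-t})$.

There are $O(n^tr^d)$ remaining pairs, so it suffices to show that each has probability $O(n^{-t}e^{-c\theta})$. We may assume that $v=0$ and $v'=z$, where $z\ne0$ is supported on $I$. Let $K_0$ be a large constant.

Suppose first that $|z_i|\ge K_0$ for some $i$, say $z_i\ge K_0$. Let $\psi(x)=\omega(x)$ for $x\in B_v(r)$ with $x_i\le z_i$, let $\psi(x)=\omega(x-z)$ for $x\in B_{v'}(r)$ with $x_i>z_i$, and let $\psi=0$ elsewhere. Then $U_v\cap U_{v'}$ implies $\ip\psi D\le2C_0$. In the sum $\sum\log(1+\lambda\theta\psi)$, the regions $x_i\le0$ and $x_i>z_i$ together contribute $\Lambda_I(\lambda\theta)-o(1)$. For large $n$, each of the layers $x_i=1,\dots,K_0$ contributes at least $c\theta$, with $c$ independent of $K_0$. By Lemmas~\ref{Lambda} and~\ref{tilt}(a),
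\[
\log\Pr(U_v\cap U_{v'})\le-t\log n+O(\theta)-cK_0\theta,
\]
where the implied constant is also independent of $K_0$. We fix $K_0$ so that the right side is at most $-t\log n-\theta$.

This leaves finitely many $z$. The pebbles in $\bigcup X_\sigma$ lie in both balls, and they form a generic configuration for both $v$ and $v'$. Their profile as seen from $v'$ is $T\W$, where
\[
(T\w)_\sigma=w_\sigma\prod_{i\in I}q_i^{\sigma_iz_i}.
\]
On $U_v\cap U_{v'}$, Lemma~\ref{plans}(a) applies to both profiles. Since $\cS_I$ is closed under decreasing coordinates, it gives $\W\le\w+C\eta\one$ for some $\w$ in the compact set $\cS_I\cap T^{-1}\cS_I$.

The map $T$ preserves geometric means. If some $\w$ in this set had $\gm(\w)=\zeta_I$, then Lemma~\ref{plans}(b) would make both $\w$ and $T\w$ invariant under $\sigma\mapsto-\sigma$. We would then have $\sum_i\sigma_ia_iz_i=0$ for every $\sigma$, and so $z=0$. Hence the maximum of $\gm$ on $\cS_I\cap T^{-1}\cS_I$ is strictly less than $\zeta_I$. Lemmas~\ref{profile} and~\ref{local} now give $\Pr(U_v\cap U_{v'})\le e^{-c\theta}p$.
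\end{proof}

\begin{proof}[Proof of Theorem~\ref{window}]
We use the Chen--Stein bound of Arratia, Goldstein and Gordon~\cite[Theorem~1]{AGG}. Suppose that each event $U_v$ in a finite family is independent of the collection $\{U_{v'}:v'\notin\mathcal N_v\}$, where $v\in\mathcal N_v$. Then the total variation distance between the number of events that occur and the Poisson distribution of the same mean is at most
\[
2\sum_v\sum_{v'\in\mathcal N_v}\Pr(U_v)\Pr(U_{v'})+2\sum_v\sum_{v'\in\mathcal N_v\setminus\{v\}}\Pr(U_v\cap U_{v'}).
\]
Apply this on $V^*$ at time $\lambda_\kappa$, with $\mathcal N_v$ the set of $v'$ whose balls meet that of $v$. The first sum is $O(r^dp)=o(1)$, and the second is $o(1)$ by Lemma~\ref{pairs}.

Let $\mathcal U_\kappa$ be the set of all vertices $v$ for which $U_v$ holds at time $\lambda_\kappa$. By the above, \eqref{mean} and \eqref{noncritical}, $|\mathcal U_\kappa|$ converges in distribution to a Poisson variable of mean $e^{-\kappa}$. Moreover $\E|\mathcal U_\kappa|\to e^{-\kappa}$, and $\mathcal U_\kappa\subseteq V^*$ with high probability.

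Now let $k=(1+(\kappa+o(1))/(2^t\theta))\lambda_0N$, and let $\mathcal V$ be the set of vertices that are unreachable using the first $k$ pebbles. Fix $\delta>0$. By \eqref{total}, with high probability the $k$th pebble arrives between times $\lambda_{\kappa-\delta}$ and $\lambda_{\kappa+\delta}$. Since $R^{-d-1}=o(1/\theta)$, Lemma~\ref{sprinkle} then gives
\[
\mathcal U_{\kappa+2\delta}\subseteq\mathcal V\subseteq\mathcal U_{\kappa-\delta}
\]
with high probability. The two outer sets are nested, and their expected sizes differ by $e^{-\kappa+\delta}-e^{-\kappa-2\delta}+o(1)$. Letting $\delta\to0$ shows that $|\mathcal V|$ is asymptotically Poisson with mean $e^{-\kappa}$. Also $\mathcal V\subseteq V^*$ with high probability, so its vertices lie on critical faces.

In particular, the probability of solvability tends to $\exp(-e^{-\kappa})$. This probability is monotone in $k$, so $\Phalf\Pnd$ corresponds to $\kappa=-\log\log2+o(1)$. Centring at $\Phalf\Pnd$ therefore replaces the mean $e^{-\kappa}$ by $e^{-\kappa}\log2$, as required.
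\end{proof}

\end{document}
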